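\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{R}^3}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\su}{\subseteq}

\begin{document}

\title[Tangency and quadruple point invariants]{Formulae for the tangency and quadruple point invariants of all immersed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a closed surface, orientable or not, and let $P,Q$ be the $\Z/2$ valued invariants which count the tangencies and the quadruple points of regular homotopies of $F$ in $\E$. We evaluate them on every stable immersion $i:F\to\E$:
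$$P(i)=\Pi(i)+d(i),\qquad Q(i)=\Pi(i)+\lfloor \Lambda(i)/8\rfloor .$$
Here $d$ is the number of double curves, $\Lambda$ is their linking number with a fourfold push-off, and $\Pi$ is an explicit sum of winding and linking numbers. This solves a problem of Nowik, and makes all finite order invariants of immersions of $F$ explicit. For a closed regular homotopy in any orientable 3-manifold, we express both counts by intersection numbers.
\end{abstract}

\maketitle

\section{Introduction}

The finite order invariants of immersions of a closed surface $F$ into $\E$ were classified by Nowik, in \cite{o},\cite{h} for orientable $F$ and in \cite{n} for non-orientable $F$. All are functions of one universal order 1 invariant, which is given by explicit formulae except for two $\Z/2$ valued components. These may be taken to be $P$ and $Q$, whose increments along a generic regular homotopy are its numbers mod 2 of tangencies and of quadruple points. The increments have been computed for pairs of embeddings and for pairs $i,i\circ h$, where $h$ is a diffeomorphism of $F$ (\cite{a},\cite{f},\cite{n}). For non-orientable $F$ the result is \cite{n} Theorem 4.1:
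\begin{equation}\label{old}
P(i\circ h)-P(i)=Q(i\circ h)-Q(i)=\mathrm{rank}(h_*-\mathrm{Id})+\ep(\det h_{**}) \bmod 2,
\end{equation}
where $h_*,h_{**}$ are the induced maps on first homology over $\Z/2$ and $\mathbb{Q}$, and $\ep$ is 0 on positive and 1 on negative numbers. The problem of finding formulae valid for all immersions is posed in \cite{f} Section 3, and is left open in \cite{n} as well. The recent formulae of Ito and Mizuno \cite{im} concern a different invariant, built from the indices of triple points.

In the present work we solve this problem, for all closed surfaces and all regular homotopy classes (Theorem \ref{main}). The formulae are read off a single immersion, with no regular homotopy to be constructed. Their proof uses neither the Smale--Hirsch theorem nor the mapping class group, and it does not assume that $P$ and $Q$ exist. It also applies to regular homotopies in any orientable 3-manifold, where $P$ and $Q$ may fail to exist, and there we compute the obstructions (Theorem \ref{loop}). Sufficient conditions for the existence of $Q$, and counterexamples, were given in \cite{q}.

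The following ideas are taken from earlier work. Tangencies are counted by the Euler characteristic of the double point surface in \cite{f} Proposition 7.1, where they are compared with quadruple points by a theorem on closed 3-manifolds in $\R^4$ going back to Freedman \cite{fr} and Eccles \cite{ec}. A push-off of the double curve was used by Kirby and Melvin \cite{km} to compute the Brown invariant in $\Z/8$ (see also \cite{bj}); we need the linking number mod 16. Invariants mod 2 which combine a number of components with a self-linking number occur in Goryunov's theory of local invariants (see \cite{g1},\cite{g2}). Our formula for $P+Q$ (Section \ref{quad}) is of this kind, and is a relative form of Whitney's congruence. The main new step is the formula for $P$ (Section \ref{tan}), which must depend on the parametrization of the surface and not only on its image.

\section{Double curves and markings}\label{st}

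Let $F$ be a closed connected surface. (For disconnected surfaces see Remark \ref{disc}.) An immersion is \emph{stable} if its self intersection consists of transverse double curves and triple points. A \emph{generic} regular homotopy $J_t$, $t\in I=[0,1]$, has stable ends, and is stable except at finitely many times. At each of these it passes one of the following local models at $\lm=0$ (\cite{hk}, \cite{n} Section 2):
\begin{itemize}
\item[$E$:] $z=0$, \ $z=x^2+y^2+\lm$.
\item[$H$:] $z=0$, \ $z=x^2-y^2+\lm$.
\item[$T$:] $z=0$, \ $y=0$, \ $z=y+x^2+\lm$.
\item[$Q$:] $z=0$, \ $y=0$, \ $x=0$, \ $z=x+y+\lm$.
\end{itemize}
Let $p(J)\in\Z/2$ count the tangencies (types $E,H$), and let $q(J)\in\Z/2$ count the quadruple points (type $Q$).

Let $C$ be the 4-manifold of unordered pairs of distinct points of $F$. For stable $i$,
$$\Sigma=\Sigma(i)=\{\{x,y\}\in C : i(x)=i(y)\}$$
is a closed 1-manifold. Its components are the \emph{double curves}, and $d(i)$ denotes their number. We also regard $\Sigma$ as immersed in $\E$, with three branches through each triple point.

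The boundary of a thin immersed tubular neighborhood of $i$ consists of two parallel copies of each sheet, one on each side. Let $\Sigma'$ be its double curve. So $\Sigma'$ is a fourfold cover of $\Sigma$, with one strand in each of the four quadrants between the two sheets. A point of $\Sigma$ lies on two sheets, whereas a point of $\Sigma'$ is close to two sheets and lies on neither of them. Therefore:
\begin{equation}\label{four}
\text{$\Sigma$ and $\Sigma'$ can meet only where four distinct sheets are close together.}
\end{equation}
In particular they are disjoint for stable $i$. Orient $\Sigma$ arbitrarily, lift the orientation to $\Sigma'$, and define
$$\Lambda(i)=\lk(\Sigma,\Sigma') \bmod 16 .$$
Any two thin neighborhoods may be deformed into each other, so the choice of neighborhood is immaterial. By Lemma \ref{ori} below, so is the orientation.

By (\ref{old}), no formula for $P$ or $Q$ can depend on the image alone, so some structure must be fixed on $F$. Take distinct points $z_1,\dots,z_n,w_1,\dots,w_m\in\CC$, and replace each of them, in the sphere $\CC\cup\{\infty\}$, by the circle of rays issuing from it. This gives a sphere with $n+m$ holes. On the circle at $z_k$ identify opposite rays, producing a one-sided circle $c_k$. Glue the circle at $w_l$ according to the word $aba^{-1}b^{-1}$, producing two circles $a_l,b_l$ which cross at one point, called a \emph{vertex}.

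\begin{dfn}\label{mark}
A \emph{marking} of $F$ is a homeomorphism of such a surface onto $F$, under which all $c_k,a_l,b_l$ become smooth and $a_l$ is transverse to $b_l$. It includes a choice of orientation near each $a_l\cup b_l$, and near the point $*\in F$ corresponding to $\infty$.
\end{dfn}

Every $F$ has a marking, and $\chi(F)=2-n-2m$. For non-orientable $F$ one may take $m=0$. We fix a marking. Let $\Gamma\su F$ be the union of all $c_k,a_l,b_l$, and let $\phi:F\to\CC\cup\{\infty\}$ be the natural map, which collapses $c_k$ to $z_k$ and $a_l\cup b_l$ to $w_l$. Since opposite rays have the same argument mod $\pi$, the function $\arg(\phi(x)-z_k)\in\R/\pi\Z$ extends continuously across $c_k$. We thus have a continuous map
$$u:F-\{*\}\to\R/\pi\Z,\qquad u(x)=\sum_{k=1}^n\arg(\phi(x)-z_k).$$
Let $W\su C$ be the set of pairs which either contain $*$ or are contained in one component of $\Gamma$. Define
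$$\sigma:C-W\to\R/\pi\Z,\qquad \sigma(\{x,y\})=\arg(\phi(x)-\phi(y))+u(x)+u(y).$$
For a loop $\gamma$ in $C-W$, let $r(\gamma)\in\frac12\Z$ be the total change of $\sigma$ along $\gamma$, divided by $2\pi$.

We say that a stable immersion $i$ is in \emph{general position} if $\Sigma(i)\cap W=\emptyset$. That is, $i$ embeds each component of $\Gamma$, and $i(*)$ is not a multiple point. This may be achieved by an arbitrarily small perturbation of $i$. For such $i$ we have the following numbers.
\begin{enumerate}
\item $r(\gamma)$, for each double curve $\gamma$. It is an integer by Lemma \ref{w1}, so its parity does not depend on the direction of $\gamma$.
\item $\mu_k(i)=\lk(i(c_k),i(\pa B_k))$, where $B_k$ is a thin M\"obius band neighborhood of $c_k$, and $\pa B_k$ is oriented parallel to $c_k$.
\item $\ell_l(i)=\lk(i(a_l),i(b_l)^+)\bmod 2$. Here $+$ denotes a small push along the positive normal, determined by the chosen local orientation of $F$ and the orientation of $\E$.
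\item $\delta(i)\in\Z/2$, the mod 2 degree of $i$ about the point $i(*)^+$, that is, the parity of the number of times a generic ray from this point crosses $i(F)$.
\end{enumerate}
We define
$$\Pi(i)=\bigg(\sum_{\gamma}r(\gamma)+\sum_{k=1}^n\Big\lfloor\frac{\mu_k(i)}{4}\Big\rfloor+\sum_{l=1}^m\ell_l(i)+(\chi(F)+1)\,\delta(i)\bigg)\bmod 2,$$
where $\gamma$ runs over the double curves of $i$.

\begin{thm}\label{main}
Let $F$ be a marked closed surface, orientable or not. For a stable immersion $i:F\to\E$ in general position let
$$P(i)=\big(\Pi(i)+d(i)\big)\bmod 2,\qquad Q(i)=\Big(\Pi(i)+\Big\lfloor\frac{\Lambda(i)}{8}\Big\rfloor\Big)\bmod 2.$$
Then every generic regular homotopy $J$ between two such immersions $i,j$ satisfies
$$p(J)=P(j)-P(i),\qquad q(J)=Q(j)-Q(i).$$
\end{thm}

It follows that the values do not depend on the perturbation into general position, so the theorem covers all stable immersions. It also follows that a change of marking changes $P$ and $Q$ only by a constant on each regular homotopy class. We prove the formula for $P$ in Section \ref{tan} and that for $Q$ in Section \ref{quad}.

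\section{Tangencies of regular homotopies}\label{tan}

With Section \ref{man} in mind, we let the target be any oriented 3-manifold $V$ without boundary. The definitions of $\Sigma$, $d$, $r$ and general position make sense there. Let $J_t:F\to V$ be a generic regular homotopy with ends in general position, and let
$$S=\{(\{x,y\},t)\in C\times I : J_t(x)=J_t(y)\}.$$
The local models show that the trace $(x,t)\mapsto(J_t(x),t)$ is a self-transverse immersion. So $S$ is a compact surface with boundary $\Sigma(J_0)\sqcup\Sigma(J_1)$. They also show that $t$ is a Morse function on $S$ whose critical points are the tangencies. Hence
\begin{equation}\label{chi}
p(J)=\chi(S)\bmod 2.
\end{equation}
We regard $\sigma$ as a function on $S-(W\times I)$.

\begin{lemma}\label{w1}
A loop $\gamma$ in $S-(W\times I)$ preserves the orientation of $S$ iff $r(\gamma)$ is an integer. In particular $r(\gamma)\in\Z$ for each double curve $\gamma$ of an immersion in general position.
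\end{lemma}

\begin{proof}
The loop is given by two paths $x,y$ in $F-\{*\}$, which either close up or exchange their endpoints. Put $e=0$ or $e=1$ accordingly. Together the two paths form a 1-cycle $\kappa$.

Interchanging the summands of $T_xF\oplus T_yF$ preserves orientation, since both have dimension 2. So $w_1(C\times I)$ takes on $\gamma$ the value $w_1(F)[\kappa]=\sum_k c_k\cdot\kappa$. The derivative of $J_t(x)-J_t(y)$, taken in a chart of $V$, identifies the normal space of $S$ in $C\times I$ with the tangent space of $V$. Interchanging $x$ and $y$ multiplies this identification by $-1$, which reverses orientation in dimension 3. As $V$ is oriented, $w_1$ of the normal bundle takes the value $e$. Thus
$$w_1(S)[\gamma]=e+\sum_k c_k\cdot\kappa .$$

On the other hand, $\arg(\phi(x)-\phi(y))$ changes along $\gamma$ by an odd multiple of $\pi$ iff $e=1$. The function $\arg(\phi-z_k)$ is defined mod $2\pi$ off $c_k$, and jumps by $\pi$ across $c_k$. So as a map to $\R/\pi\Z$, it changes along $\kappa$ by an odd multiple of $\pi$ iff $c_k\cdot\kappa=1$. Together, $2r(\gamma)=w_1(S)[\gamma]$ mod 2. For the last statement take a constant homotopy.
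\end{proof}

\begin{lemma}\label{euler}
Let $S_0$ be a compact surface and $r:H_1(S_0;\Z)\to\frac12\Z$ a homomorphism such that $2r$ reduces mod 2 to $w_1(S_0)$. Then
$$\chi(S_0)=\sum_{\gamma\su\pa S_0}(1+r(\gamma))\bmod 2,$$
the sum being over the boundary circles.
\end{lemma}

\begin{proof}
We may assume $S_0$ is connected, with boundary circles $\gamma_1,\dots,\gamma_b$. If $S_0$ is orientable then $\chi(S_0)=b$ mod 2, and with suitable orientations $\sum\gamma_j=0$ in homology, so $\sum r(\gamma_j)=0$. Otherwise $S_0$ is a sphere with $b$ holes and $g$ crosscaps, with one-sided cores $\xi_1,\dots,\xi_g$. Then $\chi(S_0)=b+g$ mod 2, and with suitable orientations $\sum\gamma_j=2\sum\xi_k$. Each $2r(\xi_k)$ is odd, so $\sum r(\gamma_j)=g$ mod 2.
\end{proof}

The set $W$ is a union of smooth strata. Those of dimension 2 consist of pairs of non-vertex points in one component of $\Gamma$, and of pairs $\{*,y\}$ with $y\notin\Gamma$. The others have smaller dimension. The equation $J_t(x)=J_t(y)$ has codimension 3. So by multi-transversality, after a small perturbation of $J$ fixing its ends, $S$ meets $W\times I$ transversally, in finitely many points, at distinct times, and only over the 2-dimensional strata. Such a perturbation does not change $p(J)$ or $q(J)$. We call these points \emph{passages}. Let
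\begin{itemize}
\item $\nu_k$ be the number of passages of $c_k$ through itself,
\item $\nu'_l$ be the number of passages of $a_l$ through $b_l$,
\item $\nu_*$ be the number of passages of $*$ through another sheet.
\end{itemize}
The remaining passages are those of some $a_l$ or $b_l$ through itself.

\begin{prop}\label{pass}
In the above setting,
$$p(J)=\bigg(\sum_{\gamma\su\pa S}(1+r(\gamma))+\sum_k\nu_k+\sum_l\nu'_l+(n+1)\nu_*\bigg)\bmod 2 .$$
\end{prop}

\begin{proof}
Remove from $S$ a small open disc around each passage, and apply Lemmas \ref{w1} and \ref{euler} to the remaining surface $S_0$. Each disc contributes 1 to $\chi(S)-\chi(S_0)$, and its boundary $\omega$ contributes $1+r(\omega)$ to $\chi(S_0)$. So by (\ref{chi}),
$$p(J)=\sum_{\gamma\su\pa S}(1+r(\gamma))+\sum_\omega r(\omega) \bmod 2.$$
By transversality each $\omega$ projects to a meridian of $W$ in $C$. It remains to evaluate $r$ on the meridians.

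For a passage of $*$, the meridian is given by $x$ encircling $*$ while $y$ is fixed. Then $\phi(x)$ goes once around a large circle. The $n+1$ arguments in $\sigma$ which involve $x$ all change by the same amount $\pm2\pi$, so $r(\omega)=\pm(n+1)$.

Now let the passage occur at $\{x_0,y_0\}\su\Gamma$, and let $v=\phi(x_0)=\phi(y_0)$. The point $x_0$ was obtained by identifying two rays at $v$. Short initial segments of these rays form an arc $\alpha\su F$ crossing $\Gamma$ at $x_0$. Define $\beta$ similarly for $y_0$. The meridian is $\pa(\alpha\times\beta)$. Since $u(x)+u(y)$ is continuous on all of $\alpha\times\beta$, $r(\omega)$ is the winding number of $\phi(x)-\phi(y)$ along $\pa(\alpha\times\beta)$. Up to sign this is the algebraic intersection number of the plane arcs $\phi(\alpha)$ and $\phi(\beta)$. So it is $\pm1$ if the two rays of $x_0$ alternate around $v$ with the two rays of $y_0$, and 0 if they do not. They alternate when $x_0,y_0\in c_k$, being two pairs of opposite rays. From the word $aba^{-1}b^{-1}$ we see that they alternate when one point is on $a_l$ and the other on $b_l$, and that they do not when both are on $a_l$ or both on $b_l$.
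\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $P$]
Let $V=\E$. The number $\mu_k(J_t)$ is constant except when $c_k$ passes through itself. At such a passage each of the two branches of $c_k$ passes through the two strands of $\pa B_k$ which run along the other branch. These four crossing changes have the same sign, so $\mu_k$ changes by $\pm4$, and $\lfloor\mu_k/4\rfloor$ changes by $\pm1$. Likewise $\ell_l(J_t)$ changes precisely when $a_l$ passes through $b_l$, and $\delta(J_t)$ changes precisely at the passages of $*$. So $\nu_k,\nu'_l,\nu_*$ are equal mod 2 to the increments of $\lfloor\mu_k/4\rfloor,\ell_l,\delta$. Since $n=\chi(F)$ mod 2, Proposition \ref{pass} gives $p(J)=P(j)-P(i)$.
\end{proof}

\section{Quadruple points of regular homotopies}\label{quad}

In this section the target is $\E$, and the marking plays no role. We prove:

\begin{thm}\label{sum}
For any generic regular homotopy $J$ from $i$ to $j$,
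$$\Lambda(j)-\Lambda(i)=8\big(p(J)+q(J)+d(j)-d(i)\big)\bmod 16 .$$
\end{thm}

It follows that $\lfloor\Lambda/8\rfloor$ has increment $p(J)+q(J)+d(j)-d(i)$ mod 2. Adding the formula for $P$ gives the formula for $Q$, so this will complete the proof of Theorem \ref{main}.

By a \emph{cable} of an oriented immersed closed 1-manifold $X$ in $\E$ we mean a fourfold cover $X'$ of $X$, with the lifted orientation, mapped into $\E$ close to $X$. A \emph{crossing} of $X$ and $Y$ is a pair consisting of a branch of $X$ and a branch of $Y$ through the same point.

\begin{lemma}\label{cable}
Let $X,Y$ have $k$ crossings, and let $X',Y'$ be thin cables of them. Assume that at each crossing the two branches cross transversally inside a disc $D$, and that each of the two cables has two strands on each side of $D$. Then
$$\lk(X,Y')+\lk(X',Y)=4k\bmod 8 .$$
\end{lemma}

\begin{proof}
Let $Y_0$ be a generic perturbation of $Y$, so small that $\lk(X',Y_0)=\lk(X',Y)$. At each crossing, call the side of $D$ on which $Y_0$ passes $X$ the upper side. Let $\eta=\pm1$ be the change in $\lk(X,Y_0)$ caused by pushing this branch of $Y_0$ down through the branch of $X$. The cable $Y'$ is obtained from a fourfold cover of $Y_0$ by a homotopy which, at each crossing, pushes two strands down through $X$. The cable $X'$ is obtained from a fourfold cover of $X$ by pushing two strands up through $Y_0$, which is the same crossing change. So each of $\lk(X,Y')$ and $\lk(X',Y)$ equals $4\,\lk(X,Y_0)+2\sum\eta$, and their sum is $4k$ mod 8.
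\end{proof}

\begin{lemma}\label{ori}
$\lk(\Sigma,\Sigma')$ mod 16 does not depend on the orientation of $\Sigma$.
\end{lemma}

\begin{proof}
Let $Y$ be one double curve, $X$ the union of the others, and $Y',X'$ the corresponding parts of $\Sigma'$. Reversing $Y$ changes $\lk(\Sigma,\Sigma')$ by $-2(\lk(X,Y')+\lk(X',Y))$. All crossings of $X$ and $Y$ are at triple points. Any two branches at a triple point lie in a common sheet, and a disc in this sheet is as required in Lemma \ref{cable}. If $s$ of the three branches belong to $Y$, the point contributes $s(3-s)$ crossings, an even number. So the change is 0 mod 16.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Both sides are additive under concatenation, so we may assume that $J$ has at most one unstable time. We regard $S$ as immersed in $\E\times I$. Applying the construction of $\Sigma'$ to the trace of $J$ gives a push-off $S'$, which covers $S$ fourfold and has boundary $\Sigma'(i)\sqcup\Sigma'(j)$. In a local model we take the parallel copies of a sheet $f=0$ to be $f=\pm\ep$, where $f$ is given by the equation in Section \ref{st}. As in (\ref{four}), $S$ and $S'$ meet only near a quadruple point.

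\emph{Case A}: $S$ is orientable. Then $p(J)=\chi(S)=d(i)+d(j)$ mod 2, so we must show that $\Lambda$ changes by $8q(J)$. Orient $S$, and orient $\Sigma(i),\Sigma(j)$ so that $\pa S=\Sigma(j)-\Sigma(i)$. The linking number then changes by $\pm S\cdot S'$, which is 0 if there is no quadruple point.

At a quadruple point the functions $f_1,\dots,f_4$ defining the four sheets are local coordinates on $\E\times I$. The branch $S_{12}=\{f_1=f_2=0\}$ meets $S'_{34}=\{f_3=\pm\ep,\ f_4=\pm\ep\}$ in four points, each having the sign of $S_{12}\cdot S_{34}$. The intersection pairing of surfaces in a 4-manifold is symmetric, so $S_{34}$ meets $S'_{12}$ in four more points of the same sign. There are three ways of dividing the sheets into two pairs, so $S\cdot S'=\pm8\pm8\pm8=8$ mod 16.

\emph{Case B}: $S$ is non-orientable. Then $J$ passes a tangency of type $H$, at which a twisted band is attached to one double curve. So $d(i)=d(j)$, $p(J)=1$, $q(J)=0$, and we must show that $\Lambda$ changes by 8.

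At the time of tangency the double curve has a node, with branches $x=\pm y$ in the plane $z=0$. Regard it as an immersed closed 1-manifold which runs straight through the node. The curves $\Sigma(i)$ and $\Sigma(j)$ are its two smoothings. The two branches belong to different components, for otherwise one smoothing would have more components than the other. Let $Y$ be one of these two components, and $X$ the union of all other components. With suitable orientations we may assume that outside a small ball $B$ around the node, $\Sigma(i)$ and $\Sigma(j)$ coincide with $X+Y$ and $X-Y$ respectively, and that their push-offs coincide there as sets.

Inside $B$ both double curves lie in the disc $z=0$, and both push-offs lie in the discs $z=\pm\ep$. These three discs are disjoint. So the linking numbers are unchanged if the part of a curve in one of the discs is replaced by another chain in that disc with the same boundary. Joining the strands of the push-off straight across $B$, within the discs $z=\pm\ep$, we obtain cables $X',Y'$ with
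$$\Lambda(i)=\lk(X+Y,X'+Y'),\qquad \Lambda(j)=\lk(X-Y,X'-Y').$$
The difference is $2(\lk(X,Y')+\lk(X',Y))$. Now $X$ and $Y$ have one crossing at the node, and as in Lemma \ref{ori}, an even number of crossings at triple points. By Lemma \ref{cable} the difference is 8 mod 16.
\end{proof}

\begin{rem}\label{disc}
Theorem \ref{main} extends to a surface with several components $F_\alpha$. Mark each of them. For $x\in F_\alpha$, $y\in F_\beta$, $\alpha\ne\beta$, put $\sigma(\{x,y\})=u_\alpha(x)+u_\beta(y)$, and include such a pair in $W$ iff it contains $*_\alpha$ or $*_\beta$. Lemma \ref{w1} holds on these components of $C$, with $e=0$ in its proof. A passage of $*_\alpha$ through $F_\beta$ has $r(\omega)=\pm n_\alpha$. The present section did not use connectedness. So the theorem holds with
$$\Pi(i)=\sum_\alpha\Pi(i|_{F_\alpha})+\sum_\gamma r(\gamma)+\sum_{\alpha\ne\beta}\chi(F_\alpha)\,\delta_{\alpha\beta}(i),$$
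where $\gamma$ runs over the double curves between distinct components, and $\delta_{\alpha\beta}(i)$ is the mod 2 degree of $i|_{F_\beta}$ about $i(*_\alpha)$.
\end{rem}

\section{Finite order invariants}\label{fin}

For non-orientable $F$, the universal order 1 invariant of \cite{n} is $T\oplus P\oplus Q$, where up to a constant $T$ is half the number of triple points. By \cite{n} Theorem 2.4, for each order there is a universal invariant which is an explicit function of this one.

For oriented $F$, the universal order 1 invariant is $f^K\oplus M\oplus Q$, where $M$ counts mod 2 the tangencies at which the orientations of the two sheets agree. Formulae for $f^K$, and for an integer invariant $U$ which counts the other tangencies with signs, appear in \cite{f} Sections 4 and 6. So up to a constant,
$$M(i)=\big(\Pi(i)+d(i)+U(i)\big)\bmod 2 .$$
The universal invariants of higher order are again explicit functions of that of order 1, by \cite{h}. Theorem \ref{main} therefore gives:

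\begin{cor}\label{all}
For every closed connected surface and every order, the universal invariant of that order is given by an explicit formula on all stable immersions. For non-orientable $F$, two regularly homotopic stable immersions have the same finite order invariants iff they have the same number of triple points, the same $\Pi+d$ mod 2, and the same $\Lambda+8d$ mod 16.
\end{cor}

We compare the formulae with three known values.

For an embedded sphere, with $n=m=0$, we have $P=Q=\delta$. An eversion changes $\delta$, so it has an odd number of quadruple points. This is the theorem of Max and Banchoff \cite{mb}.

Next add a small curl, away from the axis, to the generating arc of a round sphere, and let $*$ be a pole. There is one double curve $\gamma$, whose preimages are two circles of latitude, so $r(\gamma)=\pm1$. We have $\Lambda=0$, and $\delta$ is unchanged. So $P$ is unchanged and $Q$ changes, in agreement with the value found for move $A$ in \cite{q}.

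Finally let $F$ be non-orientable, with $m=0$ and all $z_k$ real, and let $h$ be induced by complex conjugation. Then $h_*=\mathrm{Id}$, and $h_{**}=-\mathrm{Id}$ on a space of dimension $n-1$. Replacing $i$ by $i\circ h$ preserves $d$, $\Lambda$, all $\mu_k$ and $\sum r(\gamma)$ mod 2, and it changes $\delta$. So $P$ and $Q$ both change by $n+1$, in agreement with (\ref{old}).

\section{Closed regular homotopies in 3-manifolds}\label{man}

Let $F$ be a closed connected surface and $V$ a connected oriented 3-manifold without boundary. The invariant $P$ (respectively $Q$) exists on a regular homotopy class of immersions $F\to V$ iff $p$ (respectively $q$) vanishes on all closed generic regular homotopies in that class. We regard such a homotopy as a map $J:F\times S^1\to V$, and put $i=J_0$.

Homology is taken over $\Z/2$ unless stated otherwise. For $\xi\in H_k(F)$ let $\xi^J=J_*(\xi\times[S^1])\in H_{k+1}(V)$. Let $\deg J$ be the mod 2 degree of $J$, which is 0 if $V$ is not compact. The double point surface $S$ is now closed, and is immersed in $Z=V\times S^1$. Let $s\in H_2(V)$ be the class of its projection to $V$, and let $[\Sigma]\in H_1(V)$ be the class of $\Sigma(i)$.

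\begin{thm}\label{loop}
Let $\{e_j\}$ and $\{e_j^*\}$ be bases of $H_1(F)$ which are dual under the intersection form. For any closed generic regular homotopy $J$ of $F$ in $V$,
\begin{align*}
p(J)&=\sum_j i_*e_j\cdot(e_j^*)^J+(\chi(F)+1)\big(\deg J+i_*[F]\cdot[\mathrm{pt}]^J\big),\\
q(J)&=p(J)+[\Sigma]\cdot s+s\cdot s\cdot s .
\end{align*}
\end{thm}

We will use the following form of Whitney's congruence (\cite{ks} Proposition 1; see also \cite{y}). Let a closed surface $G$ be immersed in a closed oriented 4-manifold, with normal Euler number $e$ and with $D$ transverse double points. Then $e+2D+2\chi(G)$ is equal mod 4 to the Pontrjagin square of the class dual to $[G]$. In particular it depends only on the mod 2 homology class of $G$. The last statement holds in $Z$ even if $V$ is not compact, as we see by replacing $V$ with the double of a large compact submanifold.

\begin{proof}
Choose a marking with respect to which $i$ is in general position. In Proposition \ref{pass} the contributions of the two ends cancel, and we compute the numbers of passages as intersection numbers in $Z$. The trace of a cycle $\xi$ represents $i_*\xi\times[S^1]+\xi^J\times[\mathrm{pt}]$. Intersecting the traces of $J_t(a_l)$ and $J_t(b_l)^+$, and those of $J_t(*)^+$ and $J_t(F)$, we get mod 2:
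$$\nu'_l=i_*a_l\cdot b_l^J+i_*b_l\cdot a_l^J,\qquad \nu_*=\deg J+i_*[F]\cdot[\mathrm{pt}]^J .$$
The trace of $c_k$ is an immersed torus with $\nu_k$ double points. Its normal bundle contains a line subbundle, coming from $B_k$, and so has Euler number 0. The integral self intersection number of the torus is therefore twice its signed number of double points. Computed from its integral class, this number is $\pm2\,i_*c_k\cdot c_k^J$. So $\nu_k=i_*c_k\cdot c_k^J$ mod 2. The basis dual to $\{c_k,a_l,b_l\}$ is $\{c_k,b_l,a_l\}$, and the sum over $j$ in the theorem does not depend on the basis. This proves the first formula.

For the second, note that the normal bundle of $S$ in $Z$ is locally the sum of the normal lines of two sheets. It becomes trivial on a finite cover, so its Euler number is 0. Push $S$ slightly along a generic normal field $v$. We claim that the number $D$ of double points of the result is $q(J)$ mod 2.

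Pairs of branches of $S$ with no common sheet give three double points near each quadruple point. Pairs with a common sheet meet along the triple curve of the trace of $J$. Near a point of this curve take coordinates $f_1,f_2,f_3,\tau$ with the sheets given by $f_j=0$, and let $v_{jk}$ be the field $v$ on the branch $S_{jk}=\{f_j=f_k=0\}$. The perturbed branches $S_{12}$ and $S_{13}$ meet once near each zero of $df_1(v_{12}-v_{13})$ on the $\tau$ axis, these zeros being simple for generic $v$. So the double points in question correspond to the zeros of
$$df_1(v_{12}-v_{13})\;df_2(v_{23}-v_{12})\;df_3(v_{13}-v_{23}).$$
This product changes sign when some $f_j$ is replaced by $-f_j$, and when two sheets are interchanged. So it defines a section of the determinant of the normal bundle of the triple curve. This line bundle is trivial, since $Z$ and the curve are orientable. The number of zeros is thus even, which proves the claim.

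Now $[S]=[\Sigma]\times[S^1]+s\times[\mathrm{pt}]$. Represent $[\Sigma]$ by a link $L\su V$, and $s$ by a closed embedded surface $G\su V$ transverse to $L$. The immersed surface $(L\times S^1)\cup(G\times\mathrm{pt})$ is homologous to $S$. It has normal Euler number 0, Euler characteristic $\chi(G)$, and $|L\cap G|$ double points. By Whitney's congruence,
$$q(J)+\chi(S)=[\Sigma]\cdot s+\chi(G)\bmod 2 .$$
Here $\chi(S)=p(J)$ mod 2. Since $V$ is orientable, $w_1(G)$ is $w_1$ of the normal line bundle of $G$, so $\chi(G)=w_1(G)^2[G]=s\cdot s\cdot s$ mod 2.
\end{proof}

\begin{cor}\label{hs}
If $H_1(V;\Z/2)=0$ then $p(J)=q(J)=(\chi(F)+1)\deg J$ for every closed generic regular homotopy $J$. On any regular homotopy class of immersions $F\to S^3$, each of $P,Q$ exists iff $\chi(F)$ is odd.
\end{cor}

\begin{proof}
The classes $i_*e_j$, $[\mathrm{pt}]^J$, $[\Sigma]$ and $s\cdot s$ lie in $H_1(V;\Z/2)$, which gives the first statement. Since $S^3$ is parallelizable, the Smale--Hirsch theorem \cite{hi} shows that every loop of maps $F\to S^3$ based at an immersion is homotopic to a loop of immersions. So each regular homotopy class contains a closed regular homotopy of degree 1.
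\end{proof}

\begin{thebibliography}{99}

\bibitem{bj} J. Bj\"orklund: ``Encomplexed Brown invariant of real algebraic surfaces in $\R P^3$.'' arXiv:1108.1566.

\bibitem{ec} P. J. Eccles: ``Multiple points of codimension one immersions.'' Lecture Notes in Math. 788, Springer (1980) 23--38.

\bibitem{fr} M. H. Freedman: ``Quadruple points of 3-manifolds in $S^4$.'' \emph{Comment. Math. Helv.} 53 (1978) 385--394.

\bibitem{g1} V. V. Goryunov: ``Local invariants of mappings of surfaces into three-space.'' The Arnold--Gelfand Mathematical Seminars, Birkh\"auser (1997) 223--255.

\bibitem{g2} V. V. Goryunov: ``Local invariants of maps between 3-manifolds.'' \emph{J. Topology} 6 (2013).

\bibitem{hi} M. W. Hirsch: ``Immersions of manifolds.'' \emph{Trans. Amer. Math. Soc.} 93 (1959) 242--276.

\bibitem{hk} C. A. Hobbs, N. P. Kirk: ``On the classification and bifurcation of multigerms of maps from surfaces to 3-space.'' \emph{Math. Scand.} 89 (2001) 57--96.

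\bibitem{im} N. Ito, H. Mizuno: ``An explicit slice formula for surface invariants via curve invariants.'' arXiv:2604.03942.

\bibitem{ks} T. K\'alm\'an, A. Sz\H{u}cs: ``On double points of immersed surfaces.'' \emph{Topology Appl.} 123 (2002) 131--134.

\bibitem{km} R. Kirby, P. Melvin: ``Local surgery formulas for quantum invariants and the Arf invariant.'' arXiv:math/0410358.

\bibitem{mb} N. Max, T. Banchoff: ``Every sphere eversion has a quadruple point.'' Contributions to Analysis and Geometry, Johns Hopkins University Press (1981) 191--209.

\bibitem{q} T. Nowik: ``Quadruple points of regular homotopies of surfaces in 3-manifolds.'' \emph{Topology} 39 (2000) 1069--1088.

\bibitem{a} T. Nowik: ``Automorphisms and embeddings of surfaces and quadruple points of regular homotopies.'' \emph{J. Differential Geom.} 58 (2001) 421--455.

\bibitem{o} T. Nowik: ``Order one invariants of immersions of surfaces into 3-space.'' \emph{Math. Ann.} 328 (2004) 261--283.

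\bibitem{h} T. Nowik: ``Higher-order invariants of immersions of surfaces into 3-space.'' \emph{Pacific J. Math.} 223 (2006) 333--347.

\bibitem{f} T. Nowik: ``Formulae for order one invariants of immersions and embeddings of surfaces.'' arXiv:math/0305070.

\bibitem{n} T. Nowik: ``Immersions of non-orientable surfaces.'' arXiv:math/0310025.

\bibitem{y} Y. Yamada: ``An extension of Whitney's congruence.'' \emph{Osaka J. Math.} 32 (1995) 185--192.

\end{thebibliography}

\end{document}
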